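\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathscr G}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathscr B}
\newcommand{\Gr}{\mathsf G}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The second critical window for percolation on scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We describe how the tiny giant component is born in percolation on the Norros--Reittu, Chung--Lu and generalised random graphs with power-law exponent $\tau\in(2,3)$. This answers a question of Bhamidi, Dhara and van der Hofstad. The transition happens in a second critical window of width $(\log n)^{-3}$, at a distance of order $(\log n)^{-2}$ above the critical parameter. We find the scaling limits of the component sizes below and inside this window, and a law of large numbers above it. The proof compares the graph, on a logarithmic scale, with a killed branching random walk.
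\end{abstract}

\section{Introduction and main results}

Random graphs with power-law exponent $\tau\in(2,3)$ are the standard models for networks that are robust against random failure. They keep a giant component under percolation with any fixed positive retention probability, and a phase transition appears only when this probability vanishes as the number $n$ of vertices grows. For graphs without multiple edges the transition is unusual. Bhamidi, Dhara and van der Hofstad~\cite{BDH} showed that, at a finite value of the rescaled retention probability, the largest component jumps by a power of $n$ and becomes a \emph{tiny giant} of order $\sqrt n$. They asked what happens if the parameter approaches this value as $n\to\infty$: is the graph then barely supercritical, or is there a second type of critical behaviour? We answer this question for all such sequences of parameters. Both behaviours occur, and we locate the boundary between them.
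\bigskip

Let $\alpha=1/(\tau-1)\in(\frac12,1)$ and $c_0>0$. Give vertex $i\in\{1,\dots,n\}$ the weight $w_i=c_0(n/i)^\alpha$, put $\ell=\sum_iw_i$, and join distinct vertices $i,j$ independently with probability $f(w_iw_j/\ell)$. The choices
$$f(x)=1-e^{-x},\qquad f(x)=x\wedge1,\qquad f(x)=\frac x{1+x}$$
give the \emph{Norros--Reittu}, the \emph{Chung--Lu} and the \emph{generalised random graph}, and our results hold for each of them. Define the real number $N\asymp n^{(3-\tau)/2}$ by $w_i=\sqrt\ell\,(N/i)^\alpha$ and retain every edge independently with probability $\lambda/N$. The resulting graph $\G_n$ has independent edges with probabilities
$$p(i,j)=\frac\lambda N\,g\Big(\frac{ij}{N^2}\Big),\qquad\text{where } g(z)=f(z^{-\alpha}).$$
Let $S_n^{(1)}\ge S_n^{(2)}\ge\cdots$ be its component sizes. Its largest degree has the order
$$\nu_n=\sqrt\ell\,N^{\alpha-1}\asymp n^{\frac{\tau^2-4\tau+5}{2(\tau-1)}}\ll\sqrt n .$$
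We write $\mathbf S_n$ for the sequence $((S_n^{(k)}-1)/\nu_n)_k$, completed by zeros. Finally let
$$\psi(s)=\int_0^\infty z^{s-1}g(z)\,dz\quad(0<s<\alpha),\qquad \lambda_c=\frac1{\psi(1/2)},\qquad \sigma^2=(\log\psi)''(\tfrac12).$$
For the Chung--Lu graph, for instance, $\lambda_c=(3-\tau)/4$ and $\sigma^2=4+(\alpha-\frac12)^{-2}$.
\bigskip

The results of \cite{BDH} on this scale, surveyed in \cite{Hof}, concern fixed $\lambda$. Below the critical value the largest components have order $\nu_n$, and their limit is described by an infinite graph of the kind studied by Durrett and Kesten~\cite{DK}. Above it the Norros--Reittu graph has a unique component of order $\sqrt n$. In this paper \emph{we always assume that $\lambda=\lambda_n\to\lambda_c$}. We put
$$\Lambda_n=\frac{\pi\sigma}{\sqrt{8(\lambda_n/\lambda_c-1)}},\qquad t_n=\log N-\Lambda_n,$$
with $t_n=-\infty$ if $\lambda_n\le\lambda_c$. Along subsequences $t_n$ converges in $[-\infty,\infty]$, so the three theorems below cover all cases.

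Let $\G_\infty$ be the graph on $\mathbb N$ in which $i$ and $j$ are joined independently with probability $1-e^{-W(i,j)}$, where
$$W(x,y)=\lambda_c^2\int_0^\infty g(xz)g(yz)\,dz .$$
The \emph{mass} of a set $\C\subset\mathbb N$ is $M(\C)=\lambda_c\sum_{i\in\C}i^{-\alpha}$. The first theorem shows that the known critical behaviour persists some way beyond $\lambda_c$.

\begin{theorem}[Below the window]\label{T1}
If $t_n\to-\infty$, then $\mathbf S_n$ converges in distribution in $\ell^2$ to the decreasing sequence of the masses of the components of $\G_\infty$.
\end{theorem}

The second theorem concerns the case $t_n\to t\in\mathbb R$, or equivalently
$$\frac{\lambda_n}{\lambda_c}=1+\frac{\pi^2\sigma^2}{8}\Big(\frac1{(\log N)^2}+\frac{2t+o(1)}{(\log N)^3}\Big).$$
For a component $\C$ of $\G_\infty$ let $D(\C)$ be the limit in probability, as $m\to\infty$, of the sum of $j^{-1/2}\log j$ over the vertices $j$ at distance $m$ from $\min\C$. Given $\G_\infty$, take independent exponential clocks $T_\C$ with rates $D(\C)$ and define, for $\vartheta\in\mathbb R$,
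$$Z(s)=\vartheta s+\sum_\C D(\C)\big(\one_{\{T_\C\le s\}}-D(\C)s\big).$$
We merge components whose clocks ring in the same excursion of $Z$ above its running infimum. That is, $\C$ and $\C'$ with $T_\C<T_{\C'}<\infty$ are merged if
\begin{equation}\label{merge}
\inf_{[T_\C,T_{\C'})}Z>\inf_{[0,T_\C)}Z .
\end{equation}
Let $\mathbf M(\vartheta)$ be the decreasing sequence of the masses of the resulting sets.

\begin{theorem}[The second critical window]\label{T2}
The limits $D(\C)\ge0$ exist, and almost surely $\sum_\C D(\C)^3<\infty=\sum_\C D(\C)^2$. There are a constant $c_*>0$ and a real random variable $\Theta$, determined by $\G_\infty$, such that $t_n\to t\in\mathbb R$ implies
$$\mathbf S_n\longrightarrow\mathbf M(\Theta+c_*t)\qquad\text{in distribution in }\ell^2 .$$
\end{theorem}

This limit is square summable but not summable, so no component dominates. It differs from the limit in Theorem~\ref{T1}. Indeed, the clocks are dense in $(0,\infty)$, so every $\C$ with $D(\C)>0$ is merged with infinitely many other components and the norm strictly increases.
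\medskip

The proof rests on an idea which M\"orters and Schleicher~\cite{MS} used for subcritical graphs of preferential attachment type. They place the vertices on a logarithmic scale, compare components with a killed branching random walk far beyond the local limit, and use self-similarity to embed a Galton--Watson tree. Our graph does not grow, but it has a similar structure. As $p(i,j)$ depends only on the product $ij$, an edge leads from the position $x=\log(i/N)$ to $\xi-x$, with a displacement $\xi$ whose intensity does not depend on $x$. Reflecting every second generation gives a branching random walk in an interval of length $2\log N$. It becomes supercritical when this length exceeds $2\Lambda_n$, up to a constant. If $t_n$ is large, the leading part is therefore played by the vertices with index of order $e^{t_n}$, which have about $\nu_ne^{(1-\alpha)t_n}$ neighbours. The last theorem makes this precise.

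\begin{theorem}[Above the window]\label{T3}
There is a constant $A\in(0,\infty)$, depending only on $\tau$ and $f$, such that $t_n\to\infty$ implies
$$\frac{S_n^{(1)}}{\sqrt\ell}\,\exp\bigg(\frac{\tau-2}{\tau-1}\,\frac{\pi\sigma}{\sqrt{8(\lambda_n/\lambda_c-1)}}\bigg)\longrightarrow A\qquad\text{and}\qquad\frac{S_n^{(2)}}{S_n^{(1)}}\longrightarrow0$$
in probability.
\end{theorem}

\begin{rem}
The closest earlier result is due to Jorritsma, Maillard and M\"orters~\cite{JMM} and concerns growing graphs with finite variance. Using a branching random walk with two barriers, they find the order of the largest component up to an explicit point at distance of order $(\log n)^{-2}$ from criticality. They anticipate a secondary window at that point and conjecture the size beyond it. Essential singularities as in Theorem~\ref{T3} are known for growing graphs when the limit $n\to\infty$ is taken first \cite{BJR,EMO}, and for killed branching Brownian motion \cite{BBS}. Graphs of preferential attachment type with infinite variance behave differently~\cite{MSc}. The process $Z$ is the one by which Aldous and Limic~\cite{AL} encode eternal multiplicative coalescents, and $D(\C)$ is an analogue of the limit of the derivative martingale~\cite{BK}.
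\end{rem}

\begin{rem}
Our $\lambda_c$ is the value given by the connectivity criterion $\int_0^\infty W(1,y)y^{-1/2}dy=1$ of \cite{DK}. The closed formula in the arXiv version of \cite{BDH} corresponds to replacing $W(i,j)$ by its asymptotic form for $j/i\to\infty$, which gives a smaller number. We use no result from either paper, and Theorems~\ref{T1} and~\ref{T3} confirm that the jump occurs at $1/\psi(1/2)$.
\end{rem}

Section~2 contains the proof of Theorem~\ref{T2}, from which we deduce Theorem~\ref{T1}. It also provides the estimates for the killed branching random walk that we use again in Section~3 to prove Theorem~\ref{T3}.

\section{Proof of Theorems 1 and 2}

We split off a rank-one part of the kernel, in the spirit of Nummelin's splitting~\cite{Num}. The rest of the graph is subcritical and close to a killed branching random walk. Its components are then joined by an exact multiplicative coalescent. Treating subcritical components as the initial masses of a coalescent is a well-known strategy, see~\cite{BBSW}.

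Throughout, $n$ is large, $\kappa=\alpha-\frac12$, $\theta_j=j^{-\alpha}$ and $x_j=\log(j/N)$. For a vector $y$ and a set $\C$ we write $y(\C)=\sum_{j\in\C}y_j$. Inequalities and functions of vectors are understood entrywise. The function $g$ is decreasing, $z^\alpha g(z)$ is increasing, and $\frac12(1\wedge z^{-\alpha})\le g(z)\le1\wedge z^{-\alpha}$.

Let $\xi$ have the probability density $\varrho(x)=\lambda_ce^{x/2}g(e^x)$, which has order $e^{x/2}$ for $x\le0$ and $e^{-\kappa x}$ for $x\ge0$. Its variance is $\sigma^2$. We have $p(i,j)=\frac\lambda{\lambda_c}(ij)^{-1/2}\varrho(x_i+x_j)$, and hence
\begin{equation}\label{op}
\int_0^\infty p(i,y)\,y^{-1/2}F\big(\log\tfrac yN\big)\,dy=\frac\lambda{\lambda_c}\,i^{-1/2}\,\E F(\xi-x_i).
\end{equation}
For small $\omega>0$ write $\E e^{\mathrm i\omega\xi}=\chi(\omega)e^{2\mathrm i\omega x(\omega)}$, with real $\chi(\omega)=1-\frac12\sigma^2\omega^2+O(\omega^4)$ and $x(\omega)\to x_*:=\frac12\E\xi$ as $\omega\downarrow0$. Then, for all real $x$ and $c$,
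\begin{equation}\label{cos}
\E\cos\big(\omega(\xi-x-x(\omega))+c\big)=\chi(\omega)\cos\big(\omega(x(\omega)-x)+c\big).
\end{equation}
Assume $\lambda>\lambda_c$ and define a small $\omega>0$ by $\lambda\chi(\omega)=\lambda_c$. Then $\pi/(2\omega)=\Lambda_n+o(1)$, and
$$H(x)=\omega^{-1}\cos\big(\omega(x-x(\omega))\big)\qquad\text{satisfies}\qquad\tfrac\lambda{\lambda_c}\E H(\xi-x)=H(x).$$
Such cosine profiles go back to Brunet and Derrida~\cite{BD}.
\medskip

For all $i,j$, including $i=j$, put $r_{ij}=-\log(1-p(i,j))=(1+O(1/N))\,p(i,j)$ and
$$r''_{ij}=\frac{\lambda_c}{5N}\,g\Big(\frac iN\Big)g\Big(\frac jN\Big)\le\frac{r_{ij}}2,\qquad r'_{ij}=r_{ij}-r''_{ij}.$$
Then $\G_n$ is the union of independent graphs $\G'$ and $\G''$ with edge probabilities $1-e^{-r'_{ij}}$ and $1-e^{-r''_{ij}}$. We write $r''_{ij}=qa_ia_j$, where
$$a_i=\frac{\lambda_cH(0)}{5\lambda\sqrt N}\,g\Big(\frac iN\Big),\qquad q=\frac{5\lambda^2}{\lambda_cH(0)^2}.$$
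Let $\B_K$ be the set of components of $\G'$ restricted to $\{K,\dots,n\}$. We call them \emph{blocks} and put $Y_K=\sum_{\C\in\B_K}a(\C)^2$. Given the blocks, $\G''$ joins $\C$ and $\C'$ independently with probability $1-e^{-qa(\C)a(\C')}$. This has two consequences.

First, let a family of blocks have $\sum a(\C)^2\le Y<1/q$. Summing over paths, the conditional probability that $\C$ and $\C'$ are joined directly or through blocks of this family is at most
\begin{equation}\label{paths}
qa(\C)a(\C')\sum_{m\ge0}(qY)^m=\frac{a(\C)a(\C')}{1/q-Y}.
\end{equation}

Second, we have the following encoding, see Limic~\cite{Lim}. Give the blocks independent exponential clocks $T_\C$ with rates $a(\C)$ and let
\begin{equation}\label{walk}
Z_n(s)=\sum_{\C\in\B_K}a(\C)\one_{\{T_\C\le s\}}-s/q .
\end{equation}
Consider a queue at which $\C$ arrives at time $T_\C$ and requires service time $qa(\C)$. While $\C$ is served, each outstanding block $\C'$ arrives independently with probability $1-e^{-qa(\C)a(\C')}$. The queue therefore performs a breadth-first exploration. Its busy periods are the excursions of $Z_n$ above its running infimum, and we may take them to be the components of $\G_n$ restricted to $\{K,\dots,n\}$.
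\medskip

We study the blocks under the assumption
\begin{equation}\label{star}
K=K_n\text{ is constant or tends to infinity, and }\log K-t_n\to b\in\mathbb R .
\end{equation}
Constants $C$ do not depend on $n$ or $K$ and grow at most polynomially in $|b|$. How large $n$ has to be may depend on the sequences $(K_n)$ and $(\lambda_n)$.

\begin{proposition}\label{P1}
There are numbers $c_K,c'_K$, $K\in\mathbb N\cup\{\infty\}$, bounded and with $\inf_Kc_K>0$, such that under \eqref{star}
$$\E\big|Y_K-1/q+c_Kb+c'_K\big|\le CK^{-1/2}+o(1).$$
Here $c_K,c_K'$ stand for $c_\infty,c'_\infty$ if $K\to\infty$. Moreover, with sums over $\C\in\B_K$ and for $i<K$,
\begin{align*}
\E\sum a(\C)^3&\le CK^{-1/2}, & \E\sum a(\C)^2\sum_{j\in\C}r_{ij}&\le CK^{\alpha-1}i^{-\alpha},\\
\E\sum|\C|\,a(\C)&\le C\nu_nK^{-\kappa}, & \E\sum|\C|(|\C|-1)&\le C\nu_n^2K^{-2\kappa}.
\end{align*}
\end{proposition}

For $i\ge K$ let $\C_K(i)\in\B_K$ be the block of $i$, and let $\C^\infty_K(i)$ be its component in $\G_\infty$ restricted to $\{K,K+1,\dots\}$. We define $D$ for such components as before, with distances taken in the restricted graph.

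\begin{proposition}\label{P2}
Let $t_n\to t\in\mathbb R$. The limits $D(\C_K^\infty(i))$ exist, and $\G'$ can be coupled with $\G_\infty$ so that, for all fixed $i,j\ge K\ge1$, in probability,
$$\one_{\{j\in\C_K(i)\}}\to\one_{\{j\in\C^\infty_K(i)\}},\qquad\frac{|\C_K(i)|}{\nu_n}\to M(\C_K^\infty(i)),\qquad a(\C_K(i))\to D(\C_K^\infty(i)).$$
\end{proposition}

We postpone the proofs to Sections~\ref{sP1} and~\ref{sP2} and first derive the theorems. We use a variant of \cite[Lemma~17]{Ald}. Let $\mathcal A_1,\mathcal A_2,\dots$ be disjoint nonempty sets, each contained in a component of $\G_n$, and let $\mathbf y$ be the decreasing rearrangement of the numbers $(|\mathcal A_k|-1)/\nu_n$. The partial sums of $\mathbf S_n$ dominate those of $\mathbf y$, so summation by parts gives $\langle\mathbf S_n,\mathbf y\rangle\ge\|\mathbf y\|^2$. Hence
\begin{equation}\label{l2}
\|\mathbf S_n-\mathbf y\|^2\le\|\mathbf S_n\|^2-\|\mathbf y\|^2\le\nu_n^{-2}\,\#\{(i,j)\colon i\ne j\text{ connected, but in no common }\mathcal A_k\}.
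\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
We work in the coupling of Proposition~\ref{P2}. For fixed $K$ we have $b=\log K-t$, so the constants $C$ are at most polynomial in $\log K$.

\emph{The drift.} The difference $Y_1-Y_K$ is the sum of $a(\C)^2$ over the $\C\in\B_1$ with $\min\C<K$, minus the sum of $a(\C')^2$ over the $\C'\in\B_K$ contained in them. If $\min\C'\ge J>K$, then $\C'\in\B_J$ and $\C'$ has an edge to a vertex $i<K$. By Proposition~\ref{P1} these blocks contribute at most $C(K/J)^{1-\alpha}$ in expectation, which vanishes as $J\to\infty$. The other terms converge by Proposition~\ref{P2}. Hence $Y_1-Y_K$ converges in probability to a random variable $\Theta_K\le\sum_\C D(\C)^2$, which is determined by $\G_\infty$ and does not depend on $t$. By Proposition~\ref{P1},
$$(Y_1-1/q)-\big(\Theta_K-c_K(\log K-t)-c'_K\big)\longrightarrow0$$
in probability, as first $n\to\infty$ and then $K\to\infty$. So the second bracket is a Cauchy sequence in probability, for every $t$. It follows that $c_K\to c_*>0$, that $\Theta_K-c_K\log K-c_K'$ has a limit $\Theta$, and that
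\begin{equation}\label{drift}
Y_1-1/q\longrightarrow\Theta+c_*t\quad\text{in probability.}
\end{equation}
In particular $\Theta_K\to\infty$, so $\sum D(\C)^2=\infty$. Fatou's lemma gives $\sum D(\C)^3<\infty$.

\emph{The merging.} Take $K=1$ in \eqref{walk}, so that
$$Z_n(s)=(Y_1-1/q)s+\sum_{\C\in\B_1}a(\C)\big(\one_{\{T_\C\le s\}}-a(\C)s\big).$$
Each summand is a martingale with variance at most $sa(\C)^3$, minus the increasing process $a(\C)^2(s-T_\C)^+$ with mean at most $s^2a(\C)^3$. By Doob's inequality and Proposition~\ref{P1}, the blocks with $\min\C\ge K$ contribute little, uniformly on compact time intervals, when $K$ is large. The same holds for $Z$ with $\vartheta=\Theta+c_*t$. Couple the clocks by rescaling one standard exponential variable for each value of $\min\C$. Then, for two components with positive $D$, the clocks of the corresponding blocks converge, and so do the two infima of $Z_n$ in \eqref{merge}. The blocks are thus joined if and only if \eqref{merge} holds, with high probability, provided that the two infima of $Z$ are almost surely different.

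Suppose they are equal. As $Z$ jumps upwards at $T_\C$, there are rationals $s_1<s_2<T_{\C'}$ with $\inf_{[0,s_1]}Z=\inf_{[s_2,T_{\C'})}Z$. Fix such rationals and condition on $\G_\infty$, on $T_{\C'}$, and on which clocks ring in $[0,s_1]\cup(s_2,T_{\C'}]$ and when. The equality then prescribes the value of $Z(s_2)-Z(s_1)$. The remaining clocks ring in $(s_1,s_2]$ independently, with probabilities that tend to zero and, as $\sum D(\C)=\infty$, have an infinite sum. By L\'evy's theorem, a convergent series of independent discrete variables has an atom only if the product of their largest point probabilities is positive. So the equality has probability zero.

\emph{The remaining blocks.} Fix $K_0$ so large that $1/q-Y_{K_0}\ge1$ with probability close to one, and work on this event. Call $\C\in\B_1$ \emph{big} if $\min\C<K_0$. Given $K$, let $\mathscr S$ consist of the blocks with $\min\C\ge K$ and of the other blocks whose limit has $D=0$. By Propositions~\ref{P1} and~\ref{P2},
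$$\Sigma:=\sum_{\C\in\B_1}|\C|a(\C)=O_{\mathbb P}(\nu_n),\qquad\Sigma':=\sum_{\C\in\mathscr S}|\C|a(\C)=o_{\mathbb P}(\nu_n),$$
where here first $n\to\infty$ and then $K\to\infty$. We count the connected pairs of vertices in distinct blocks $\C\in\mathscr S$ and $\C'$. By \eqref{paths}, those joined without passing through a big block have conditional expectation at most $\Sigma\Sigma'$. For the others, $\C$ is joined through non-big blocks to a big block other than itself, and $\C'$ is big or joined to a big block. By \eqref{paths} again, the blocks $\C$ of this kind have total size $o_{\mathbb P}(\nu_n)$, and the blocks $\C'$ have total size $O_{\mathbb P}(\nu_n)$. So there are $o_{\mathbb P}(\nu_n^2)$ pairs in all. The same bound holds for pairs inside a block with $\min\C\ge K$.

Now apply \eqref{l2} to the following sets. The blocks outside $\mathscr S$ are grouped by the components of $\G_n$, and each block in $\mathscr S$ with $\min\C<K$ is taken alone. As $n\to\infty$, the vector $\mathbf y$ converges to the version of $\mathbf M(\Theta+c_*t)$ that counts only components with $\min\C<K$. The pair count with $\mathscr S=\B_1$ shows that $\|\mathbf S_n\|$ is tight. Therefore $\mathbf M(\Theta+c_*t)\in\ell^2$, and its truncated versions converge to it in $\ell^2$ by dominated convergence. Letting $K\to\infty$ completes the proof.
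\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $t$ and couple $\G_n\subset\widetilde\G_n$, where $\widetilde\G_n$ has $\tilde t_n=t$. Let $\Pi_n$ be the number of ordered pairs of distinct connected vertices in $\widetilde\G_n$. By Propositions~\ref{P1} and~\ref{P2}, the pairs inside blocks number $(\sum_\C M(\C)^2+o_{\mathbb P}(1))\nu_n^2$. By \eqref{paths} the other pairs have conditional expectation at most $\Sigma^2/(1/q-Y_1)$ when $Y_1<1/q$. Here $\Sigma/\nu_n\to\sum_\C M(\C)D(\C)<\infty$ by the same propositions. So \eqref{drift} gives $\Pi_n/\nu_n^2\to\sum_\C M(\C)^2$ in probability, as first $n\to\infty$ and then $t\to-\infty$.

Join two vertices of $\{1,\dots,J\}$ if they have a common neighbour outside this set. By the first step of Section~\ref{sP2}, which applies to $r$ as well as to $r'$, this \emph{hub graph} converges in law to $\G_\infty$ restricted to $\{1,\dots,J\}$. This holds for each of $\G_n$, $\widetilde\G_n$ and $\widetilde\G'$, so by inclusion the three hub graphs agree with high probability. For each component $\C$ of the hub graph take the set formed by $\C$ and its neighbours in $\G_n$. By the same step these sets are disjoint with high probability and have sizes $(M(\C)+o_{\mathbb P}(1))\nu_n$. The right side of \eqref{l2} thus vanishes as $n\to\infty$, followed by $t\to-\infty$ and $J\to\infty$.
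\end{proof}

\subsection{Proof of Proposition~\ref{P1}}\label{sP1}

Let $\mathscr T_i$ be the branching random walk started at $i$ in which a particle at $j$ has a Poisson number of children at $k$, with mean $r'_{jk}$, and particles below $K$ are killed. Its mean matrix is $R=(r'_{jk})_{K\le j,k\le n}$ and its Green function is $\Gr=\sum_{m\ge0}R^m$. The block $\C_K(i)$ can be embedded in $\mathscr T_i$, so it contains $j$ with probability at most $\Gr_{ij}$. Our main task is to understand the vector $\mu=\Gr a$ of the expected total weights of the $\mathscr T_i$.

Put $L=\log(N/K)=\Lambda_n-b+o(1)$, which tends to infinity, and $\Delta_j=L-|x_j|$. With $\delta=\kappa(1-\alpha)$ define, for $K\le j\le n$,
$$h_j=j^{-1/2}\big(1\wedge e^{\kappa\Delta_j}\big),\qquad u_j=(1+\Delta_j^+)\,h_j,\qquad v_j=e^{-\delta\Delta_j^+}h_j .$$
Note that $\Delta_j^+\le\log(j/K)\wedge\log N$ and $u_j\le C(N^2/K)^\kappa\theta_j$. This gives
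\begin{equation}\label{e1}
\langle u,v\rangle\le C,\quad u^2\le CK^{-1/2}v,\quad u\le C\sqrt N\,v,\quad\theta\le K^{-\kappa}v,\quad\sum_ju_j\le C\nu_nK^{-\kappa}.
\end{equation}
From $r_{ij}\le C(ij)^{-1/2}e^{-\kappa|x_i+x_j|}$ we get, for $i,j\ge K$,
\begin{equation}\label{e2}
\sum_{k\ge K}r_{ik}u_k\le Cu_i,\qquad r_{Kj}\le CK^{-1/2}v_j,\qquad r_{ij}u_j\le CK^{-1/2}v_iv_j .
\end{equation}
For the last bound put $y=\log(j/K)$ and use $|x_i+x_j|\ge|x_i-L|-y$, together with $i^{-1/2}e^{-\kappa|x_i-L|}\le v_i$ and $(1+y)e^{(\kappa+\delta)y}\le Ce^{y/2}$.

Finally, $f(x)\le x$ gives $\sum_jp(i,j)\le\lambda\nu_n\theta_i$. This is asymptotically sharp, as $f(x)\sim x$ at zero and the vertices $j\ge\varepsilon n$ carry nearly all the weight. Since $\sum_jr''_{ij}\le C\sqrt\ell/N$, we obtain
\begin{equation}\label{deg}
(R\one)_i\le(1+o(1))\lambda_c\nu_n\theta_i,\quad\text{with asymptotic equality if }i=o(N).
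\end{equation}

\begin{lemma}\label{L1}
There is a vector $\bar h$ with $h\le\bar h\le Ch$ and $R\bar h+v\le\bar h$. In particular $\Gr v\le Ch$.
\end{lemma}

\begin{proof}
Let $\omega_1=2/L$, $x'=x(\omega_1)$ and $QF(x)=\E F(\xi-x)/\chi(\omega_1)$. As $2>\pi/2$, the number $\lambda_1=\lambda_c/\chi(\omega_1)$ exceeds $\lambda$ by at least $c/L^2$. Hence $r_{ij}\le(\lambda_1/\lambda)p(i,j)$.

By \eqref{cos}, $Q$ interchanges the two functions $\cos(\pm\omega_1(x-x')-1)$, which differ by at most $2\omega_1|x-x'|$. Let $H_1(x)=\cos(\omega_1|x-x'|-1)$. Then $|QH_1(x)-H_1(x)|$ is at most $4\omega_1\E(\xi-x-x')^+$ for $x\ge x'$, and at most $4\omega_1\E(x+x'-\xi)^+$ for $x<x'$. In both cases
$$|QH_1(x)-H_1(x)|\le C\omega_1\varrho(x).$$
We choose large constants $B_0,B_1,B_2$ in this order, and put $L'=L+B_2$. For $k=1,2$ let
$$U_k(x)=e^{-k\delta L'}\Big(\sqrt{\E e^{k\delta\xi}}\,e^{-k\delta x}+\sqrt{\E e^{-k\delta\xi}}\,e^{k\delta x}\Big)\asymp e^{k\delta(|x|-L')}.$$
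The expectations are finite as $2\delta<\kappa$. We have $QU_k=\gamma_kU_k$, where $\gamma_k\to(\E e^{k\delta\xi}\,\E e^{-k\delta\xi})^{1/2}>1$. Put $F=B_0H_1-U_1+U_2$.

We have $U_1^2\le CU_2$ and $|U_k'|\le U_k/8$. Also $H_1\ge0.3$ for $|x|\le1.1L$, while $U_2\to\infty$ uniformly elsewhere. So we can fix $B_0$ such that $F\ge1+2|F'|$ on $\mathbb R\setminus\{x'\}$ for large $n$. In particular $y^{-1/2}F(\log(y/N))$ decreases in $y$. On $[-L',L']$ the function $F$ is bounded independently of $B_2$. Next fix $B_1$ such that
$$F-QF\ge(\gamma_1-1)U_1-(\gamma_2-1)U_2-C\omega_1\varrho\ge cU_1-C\omega_1\varrho\qquad\text{for }|x|\le L'-B_1 .$$
Let $B_2\ge B_1$, and define
$$\bar h_j=\begin{cases}j^{-1/2}F(x_j)&\text{if }x_j\le L'-B_1,\\ j^{-1/2}e^{-\kappa(x_j-L'+B_1)}&\text{otherwise.}\end{cases}$$
Suppose $x_i\le L'-B_1$. We bound $\bar h_j$ by $j^{-1/2}F(x_j)$ and the decreasing sum by an integral. Then \eqref{op} gives $\sum_jr_{ij}\bar h_j\le i^{-1/2}QF(x_i)$. The terms with $N\le j\le2N$ show that $\sum_jr''_{ij}\bar h_j\ge ci^{-1/2}\varrho(x_i)$. As $\omega_1\to0$, we get $\bar h_i-(R\bar h)_i\ge ci^{-1/2}U_1(x_i)\ge c'v_i$.

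If $x_i>L'-B_1$, then
$$(R\bar h)_i\le Ci^{-1/2}\sum_{j\ge K}j^{-1}e^{-\kappa(x_i+x_j)}\le Ce^{-\kappa(B_2-B_1)}\,\bar h_i .$$
This is at most $\bar h_i/2$ for large $B_2$, and $\bar h_i\ge v_i$. A constant multiple of $\bar h$ has the required properties.
\end{proof}

Now let $\varphi_j=j^{-1/2}H(x_j)(1\wedge e^{\Delta_j})$ and $d=\varphi-R\varphi-a$.

\begin{lemma}\label{L2}
We have $|d|\le Cv$, $|\mu-\varphi|\le Ch$, $\mu\le Cu$ and
\begin{equation}\label{ident}
\langle a,\mu\rangle-1/q=-\langle\mu,d\rangle+o(1).
\end{equation}
Moreover, there is a null sequence $(\varepsilon_m)$ such that $R^mh\le\varepsilon_mu$ for all $m$ and all large $n$.
\end{lemma}

\begin{proof}
Since $|H(x)|\le|L-|x||+C$, we have $|\varphi|\le Cu$. We claim that, for real $i\in[K,N^2/K]$,
\begin{equation}\label{eig}
\sum_jp(i,j)\varphi_j=i^{-1/2}H(x_i)+O(v_i).
\end{equation}
The main term is the integral \eqref{op} with $F=H$. The parts of the sum and of the integral outside $[K,N^2/K]$ are at most
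$$Ci^{-1/2}\int_{|x|>L}e^{-\kappa|x_i+x|}(1+|x|-L)\,dx\le Cv_i .$$
Inside this range the integrand varies by at most $Cp(i,j)u_j/j$ on $[j,j+1]$. By the last bound in \eqref{e2} these errors sum to $O(v_i)$, which proves \eqref{eig}. Replacing $p$ by $r$ costs $O(u_i/N)=O(v_i)$. For $i>N^2/K$ we have $u_i=v_i$. Hence $\varphi_i-\sum_jr_{ij}\varphi_j=O(v_i)$ for all $i$.

Taking $i=N$ in \eqref{eig} gives $q\langle a,\varphi\rangle=1+O(e^{-\delta L}/L)$. Since $a_i\le CLi^{-1/2}\varrho(x_i)$, this yields $\sum_jr''_{ij}\varphi_j=a_i+O(v_i)$, and so $|d|\le Cv$. Since $1/q\asymp L^2$, it also yields $\langle a,\varphi\rangle=1/q+o(1)$. Now $\mu=\varphi-\Gr d$, so Lemma~\ref{L1} and the symmetry of $\Gr$ give the bounds on $\mu$ and \eqref{ident}.

In particular $\mu_j\ge(\frac2\pi\Delta_j^+-C)h_j$. For every $\varepsilon>0$ there is therefore $C_\varepsilon$ with $\bar h\le\varepsilon\mu+C_\varepsilon v$. As $R^m\bar h$ decreases in $m$ and $R\mu\le\mu$,
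\[R^mh\le\frac1m\sum_{k<m}R^k\bar h\le\varepsilon\mu+\frac{C_\varepsilon}m\Gr v\le C\Big(\varepsilon+\frac{C_\varepsilon}m\Big)u.\qedhere\]
\end{proof}

The right side of \eqref{ident} lives near the two barriers, where self-similarity allows us to pass to the limit. Call a sequence of vectors $y$ with $|y|=O(u)$ \emph{regular} if $j^{1/2}y_j$ converges whenever $j/K\to z\in[1,\infty)$, and whenever $jK/N^2\to z\in(0,\infty)$. The limits are the \emph{left and right profiles} $y^{\rm l}(z)$ and $y^{\rm r}(z)$. Let $\mathsf m_K=\sum_{j\ge K}j^{-1}\delta_{j/K}$ if $K$ is constant, and let $\mathsf m_K(dz)=dz/z$ on $[1,\infty)$ if $K\to\infty$.

The vector $a$ is regular with zero profiles, and $\sum_jr''_{ij}u_j\le Ca_i$. By dominated convergence, using the exponential tails of $\varrho$, if $y$ is regular then so is $Ry$, with
\begin{equation}\label{prof}
(Ry)^{\rm l}(z)=\int_0^\infty\varrho(\log zz')\,y^{\rm r}(z')\frac{dz'}{z'},\qquad(Ry)^{\rm r}(z)=\int\varrho(\log zz')\,y^{\rm l}(z')\,\mathsf m_K(dz').
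\end{equation}
Likewise, if $y$ and $\tilde y$ are regular and $|\tilde y|=O(v)$, then
\begin{equation}\label{scal}
\langle y,\tilde y\rangle\longrightarrow\int y^{\rm l}\tilde y^{\rm l}\,d\mathsf m_K+\int_0^\infty y^{\rm r}(z)\tilde y^{\rm r}(z)\frac{dz}z .
\end{equation}
A sequence that is within $\varepsilon u$ of a regular one, for every $\varepsilon>0$, is itself regular.

\begin{lemma}\label{L3}
The vector $\mu$ is regular, and $\langle a,\mu\rangle-1/q\to-c_Kb-c_K'$ with numbers $c_K,c'_K$ as in Proposition~\ref{P1}.
\end{lemma}

\begin{proof}
The vector $\varphi$ is regular, with profiles $b-x_*+\log z$ and $(b+x_*-\log z)(1\wedge z^{-1})$. Thus $d$ is regular with profiles that are affine in $b$. By Lemma~\ref{L2},
$$\mu=\sum_{k<m}R^ka+R^m\varphi+O(\varepsilon_mu),$$
so $\mu$ is regular. The coefficient of $b$ in the profiles of $R^m\varphi$ is bounded by the profiles of $R^mh\le\varepsilon_mu$. Hence the profiles of $\mu$ do not depend on $b$. By \eqref{ident} and \eqref{scal} the limit exists and is affine in $b$. The cases $b=0,1$ show that its coefficients are bounded in $K$.

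To bound $c_K$ from below, compare $\Lambda_n=L+1$ with $\tilde\Lambda_n=L$. Then $\tilde\lambda-\lambda\asymp L^{-3}$ and $\tilde q/q\to1$. The matrix $(qa_ia_j)$ is the same in both cases, and $\tilde\Gr-\Gr\ge\Gr(\tilde R-R)\Gr$. As $\mu_j\ge cLj^{-1/2}$ for $|x_j|\le L/2$, we get
$$\tilde q\langle\tilde a,\tilde\mu\rangle-q\langle a,\mu\rangle\ge q\langle\mu,(\tilde R-R)\mu\rangle\ge cqL^{-3}\sum_{i,j}\mu_ip(i,j)\mu_j\ge c'q .$$
The left side equals $(c_K+o(1))q$, and $c'>0$ does not depend on $K$.
\end{proof}

It remains to compare blocks with the branching random walk. We use the tree-graph inequalities of Aizenman and Newman~\cite{AN}. They bound the probability that $i,j,k$ lie in one block by $\sum_z\Gr_{iz}\Gr_{jz}\Gr_{kz}$. For four vertices the bound is the sum of $\sum_{z,z'}\Gr_{iz}\Gr_{jz}\Gr_{zz'}\Gr_{z'k}\Gr_{z'l}$ over the three pairings of $i,j,k,l$.

Explore $\C_K(i)$ breadth first. To \emph{treat} a vertex means to reveal its edges to the undiscovered vertices. Define the \emph{score} as the sum of $a$ over the treated vertices plus the sum of $\mu$ over the discovered but untreated ones. It starts at $\mu_i$ and ends at $a(\C_K(i))$. Recall that $\mu=a+R\mu$. By \eqref{e1} and \eqref{e2}, when $k$ is treated, the conditional drift and variance of the score satisfy
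\begin{equation}\label{score}
\begin{aligned}
0\le-\text{drift}&\le\sum_{j\in\C_K(i)}r_{kj}\mu_j+\frac{C\mu_k}N\le CK^{-1/2}v_k\big(1+v(\C_K(i))\big),\\
\text{variance}&\le\sum_jr_{kj}\mu_j^2\le Cv_k .
\end{aligned}
\end{equation}
Since $(\Gr v)^2\le Cv$, the tree-graph inequality gives $\E[v(\C_K(i))^2]\le C(\Gr v)_i$. Summing the drifts, we get
\begin{equation}\label{loss}
0\le\mu_i-\E a(\C_K(i))\le CK^{-1/2}(\Gr v)_i .
\end{equation}

We also need a variance bound. Let the vertices carry independent marks, let $y\ge0$ be a vector, and let $F\ge0$ be a function of a vertex set and its marks that is increasing in the set. Given $\C_K(i)$ and its marks, the block of $j\notin\C_K(i)$ is its component in an independent copy of the graph from which $\C_K(i)$ is removed. Hence
$$\E\big[F(\C_K(i))F(\C_K(j));\,j\notin\C_K(i)\big]\le\E F(\C_K(i))\,\E F(\C_K(j)).$$
Multiplying by $y_iy_j$ and summing gives
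\begin{equation}\label{var}
\operatorname{Var}\sum_{\C\in\B_K}y(\C)F(\C)\le\E\sum_{\C\in\B_K}y(\C)^2F(\C)^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P1}]
By \eqref{loss}, $|\E Y_K-\langle a,\mu\rangle|\le CK^{-1/2}\langle\mu,v\rangle\le CK^{-1/2}$. By \eqref{var} and \eqref{e1},
$$\operatorname{Var}Y_K\le\E\sum a(\C)^4\le3\langle\mu^2,\Gr(\mu^2)\rangle\le C/K .$$
With Lemma~\ref{L3} this gives the first assertion. Next, $\E\sum a(\C)^3\le\sum_j\mu_j^3$ and $\E\sum a(\C)^2v(\C)\le\langle\mu^2,\Gr v\rangle$ are both at most $CK^{-1/2}$. As $r_{ij}\le C(K/i)^\alpha K^{-1/2}v_j$ for $i<K$, this gives the first two moment bounds. Finally, $\E\sum|\C|a(\C)\le\sum_j\mu_j$ and $\E\sum|\C|(|\C|-1)\le\langle\one,R\one\rangle+\langle R\one,\Gr R\one\rangle$, so the last two follow from \eqref{e1} and \eqref{deg}.
\end{proof}

\subsection{Proof of Proposition~\ref{P2}}\label{sP2}

\emph{The hub graph.} Fix $J$. With high probability there is no edge inside $\{1,\dots,J\}$. The vertices $k>J$ choose their neighbours in this set independently, and the probability that one of them has three is $O(1/N)$. For $i,j\le J$ we have $\sum_{k>J}r'_{ik}r'_{jk}\to W(i,j)$. Indeed, with $r$ in place of $r'$ this is a Riemann sum with mesh $N^{-2}$, and $r''$ contributes $O(N^{-\alpha})$. So the numbers of common neighbours converge to independent Poisson variables with means $W(i,j)$. We can thus couple $\G'$ and $\G_\infty$ so that, for every $J$, the hub graph agrees with $\G_\infty$ on $\{1,\dots,J\}$ with high probability. By \eqref{deg}, a fixed vertex $j$ has $(\lambda_c+o_{\mathbb P}(1))\nu_n\theta_j$ neighbours, of which it shares $O_{\mathbb P}(1)$ with any other fixed vertex.
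\medskip

\emph{Short paths.} Fix $i\ge K$. Let $\partial_m$ and $\partial_m^\infty$ be the sets of vertices at distance $m$ from $i$ in $\C_K(i)$ and $\C_K^\infty(i)$. The vector $\theta$ and the unit vectors have zero right profile. So \eqref{prof} shows that $\E\theta(\partial_m)\to0$ and $(R^m)_{ij}\to0$ for odd $m$ and fixed $j$. Similarly $\E a(\partial_m)\to0$ for every $m$.

For even lengths, monotonicity of $g$ gives $(R^2)_{jk}\le2W(j,k)$ and
$$\sum_kW(j,k)\,k^{\delta-1/2}\le\lambda_c^2\,\psi(\tfrac12-\delta)\psi(\tfrac12+\delta)\,j^{\delta-1/2}.$$
Weight each path of length $2m$ from $i$ by $k^{\delta-1/2}$, where $k$ is its endpoint. The expected total weight is then dominated by a convergent series that does not depend on $n$. Hence paths with a vertex larger than $J$ in an even position are negligible as $J\to\infty$, and the same holds for the corresponding paths in $\G_\infty$. The other paths are described by the hub graph. As $\theta_k$, $h_k$ and $|\varphi_k|$ are $O(k^{\delta-1/2})$, we get for fixed $m$ and $j$, in probability,
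\begin{equation}\label{short}
\begin{gathered}
\one_{\{j\in\partial_{2m}\}}\to\one_{\{j\in\partial^\infty_m\}},\qquad\theta(\partial_{2m})\to\theta(\partial_m^\infty),\\
\varphi(\partial_{2m})+(t+x_*)\,h(\partial_{2m})\to D_m:=\sum_{k\in\partial_m^\infty}k^{-1/2}\log k .
\end{gathered}
\end{equation}

\emph{Long paths.} By Lemmas~\ref{L1} and~\ref{L2},
\begin{equation}\label{long}
\E h(\partial_m)+\E\sum_{k\ge m}v(\partial_k)\le(R^mh+R^m\Gr v)_i\le C\varepsilon_m .
\end{equation}
For fixed $j$ the number $v_j$ is bounded from below, so \eqref{short} and \eqref{long} give the first limit in the proposition.

By \eqref{deg}, given the exploration up to $\partial_m$, the size $|\partial_{m+1}|$ is a sum of independent Bernoulli variables with mean at most $(1+o(1))\lambda_c\nu_n\theta(\partial_m)$. Together with \eqref{short} and \eqref{long} this gives $|\C_K(i)|/\nu_n\le M(\C_K^\infty(i))+o_{\mathbb P}(1)$. The matching lower bound follows by counting the neighbours of finitely many vertices of $\C_K^\infty(i)$.

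When all vertices at distance less than $2m$ are treated, the score equals $\mu(\partial_{2m})+\sum_{k<2m}a(\partial_k)$. By \eqref{score}, \eqref{long} and the tightness of $v(\C_K(i))$, its later change vanishes in probability as first $n\to\infty$ and then $m\to\infty$. In the same limit $|\mu-\varphi|\le Ch$, \eqref{short} and \eqref{long} now give $a(\C_K(i))-D_m\to0$. Hence $(D_m)$ is a Cauchy sequence in probability, and $a(\C_K(i))$ converges to its limit. By the first limit in the proposition, this limit is the same for all vertices $i$ of one component, so it equals $D(\C_K^\infty(i))$.\qed

\section{Proof of Theorem 3}

Fix $b\in\mathbb R$ and let $K=\lceil e^{t_n+b}\rceil\to\infty$, so that \eqref{star} holds. We first find the largest component of $\G_n$ restricted to $\{K,\dots,n\}$. We then show that restoring the vertices below $K$ changes little if $b$ is very negative. Besides the walk $Z_n$ from \eqref{walk} we consider
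$$V_n(s)=\sum_{\C\in\B_K}|\C|\one_{\{T_\C\le s\}},\qquad\bar Z_n(s)=\sum_{\C\in\B_K}a(\C)^2(s\wedge T_\C)-s/q .$$
The concave function $\bar Z_n$ is the compensator of $Z_n$.

\begin{proposition}\label{P3}
There are continuous concave functions $\Phi_b$ and $V_b$ on $[0,\infty)$, vanishing at zero and depending only on $b$, $\tau$ and $f$, such that locally uniformly in probability
$$\frac{Z_n(z\sqrt K)}{\sqrt K}\to\Phi_b(z),\qquad\frac{\bar Z_n(z\sqrt K)}{\sqrt K}\to\Phi_b(z),\qquad\frac{V_n(z\sqrt K)}{\nu_nK^{1-\alpha}}\to V_b(z).$$
Moreover $V_b(z)>0$ for $z>0$, $\Phi_b'(0)=-c_\infty b-c'_\infty$, and $\Phi_b(z)\to-\infty$ as $z\to\infty$.
\end{proposition}

Call a block \emph{attached} if it has an edge in $\G_n$ to a vertex below $K$. Define $Z_n^+$ and $V_n^+$ like $Z_n$ and $V_n$, but with the clocks of the attached blocks set to zero.

\begin{proposition}\label{P4}
For $0<\varepsilon<1$ there is $B(\varepsilon)$, not depending on $b$, such that if $V_b(z)\ge B(\varepsilon)$ and $s'=(1+\varepsilon)z\sqrt K$, then
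$$\frac{Z_n^+(s')}{\sqrt K}\le(1+\varepsilon)\Phi_b(z)+o_{\mathbb P}(1),\qquad\frac{V_n^+(s')}{\nu_nK^{1-\alpha}}\le(1+\varepsilon)V_b(z)+o_{\mathbb P}(1).$$
\end{proposition}

We first complete the proof of the theorem. Put $\zeta_n=\nu_ne^{(1-\alpha)t_n}=\sqrt\ell\,e^{-(1-\alpha)\Lambda_n}$, which is the scale in Theorem~\ref{T3}. Let $b$ be so negative that $\Phi_b'(0)>0$. Then $\Phi_b$ has a unique positive zero $z_b$. Let $s_*$ be the first time after $z_b\sqrt K/2$ at which the queue is empty. By Proposition~\ref{P3}, the busy period ending at $s_*$ starts at time $o_{\mathbb P}(\sqrt K)$, and $s_*/\sqrt K\to z_b$. It yields a component $\mathcal L$ of the restricted graph with
$$|\mathcal L|/\zeta_n\longrightarrow A_b:=e^{(1-\alpha)b}\,V_b(z_b)>0 .$$

The earlier components have total size $o_{\mathbb P}(\zeta_n)$. For the blocks arriving after $s_*$, the number $\sum a(\C)^2-1/q$ is the right derivative of $\bar Z_n$ at $s_*$. By concavity it is below a negative constant with high probability. The edges between these blocks are still unexplored. So \eqref{paths} and Proposition~\ref{P1} show that they contain $O_{\mathbb P}(\nu_n^2K^{-2\kappa})=O_{\mathbb P}(\zeta_n^2/K)$ connected pairs. Hence all components of the restricted graph other than $\mathcal L$ have size $o_{\mathbb P}(\zeta_n)$.

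The restricted graph grows as $b$ decreases, so $A_b$ increases to a limit $A\in(0,\infty]$. In particular $V_b(z_b)\to\infty$ as $b\to-\infty$. Given $\varepsilon$, take any $b$ with $V_b(z_b)\ge B(\varepsilon)$, and $z>z_b$ with $(1+\varepsilon)V_b(z)<(1+2\varepsilon)V_b(z_b)$.

We now continue the exploration after $s_*$ differently, by putting all outstanding attached blocks into the queue at once. Until the queue empties, its workload at time $s$ is $q(Z_n^+(s)-Z_n(s_*))$. We have $Z_n(s_*)=o_{\mathbb P}(\sqrt K)$ and $\Phi_b(z)<0$. By Proposition~\ref{P4}, the queue therefore empties before time $s'$ with high probability. The components of $\G_n$ that meet $\mathcal L\cup\{1,\dots,K-1\}$ then have total size at most $K+V_n^+(s')$. As $K=o(\zeta_n)$, this is at most $(1+2\varepsilon)A_b\zeta_n$ with high probability. All other components of $\G_n$ are components of the restricted graph. Thus, with high probability,
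$$(1-\varepsilon)A_b\le S_n^{(1)}/\zeta_n\le(1+2\varepsilon)A_b,\qquad S_n^{(2)}/\zeta_n\le3\varepsilon A_b .$$
Comparing the upper bound for one $b$ with the lower bounds for all smaller $b$ shows that $A<\infty$. Letting $b\to-\infty$ and $\varepsilon\downarrow0$ proves Theorem~\ref{T3}.

\subsection{Proof of Proposition~\ref{P3}}

Fix $z>0$, let $s=z\sqrt K$, and put $y_j=1-\E e^{-sa(\mathscr T_j)}$, where $a(\mathscr T_j)$ is the total weight of the particles of $\mathscr T_j$. If we regard the trees $\mathscr T_j$ as individuals and the rank-one edges as births, we obtain an embedded Galton--Watson tree whose survival equation is $\langle a,y\rangle=s/q$. We first find the limit of this equation.

By the branching property, $y$ is a fixed point of $\mathcal F(y)=1-\exp(-sa-Ry)$. Put $\eta=sa+Ry$ and $\Psi=\eta-y$. We have $0\le y\le\eta\le s\mu$, so by \eqref{e1}
\begin{equation}\label{nl}
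0\le\Psi\le s^2\mu^2\le Cz^2\sqrt K\,v,\qquad y=s\mu-\Gr\Psi .
\end{equation}
If $\tilde y\ge0$ and $\tilde y/\sqrt K$ is regular, then so is $\mathcal F(\tilde y)/\sqrt K$. Indeed, the exponent converges where the left profile is taken. Where the right profile is taken it is $O(K/N)$, so that $\mathcal F$ is asymptotically linear there. Also
$$|\mathcal F^m(s\mu)-y|\le R^m|s\mu-y|\le Cz^2\sqrt K\,\varepsilon_mu .$$
Hence $y/\sqrt K$ and $\Psi/\sqrt K$ are regular, with profiles that depend only on $z$. By Lemma~\ref{L3} and \eqref{scal},
$$\frac{\langle a,y\rangle-s/q}{\sqrt K}=z\big(\langle a,\mu\rangle-1/q\big)-\frac{\langle\mu,\Psi\rangle}{\sqrt K}$$
converges to a limit $\Phi_b(z)=-(c_\infty b+c'_\infty)z+O(z^2)$.

Let $\hat y(x)=\lim y_{\lceil xK\rceil}$ for $x\ge1$. Combining the two formulas in \eqref{prof} gives
\begin{equation}\label{wave}
\hat y(x)=1-\exp\Big(-\int_1^\infty W(x,x')\,\hat y(x')\,dx'\Big).
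\end{equation}
We have $\sum_jy_j=\langle R\one,y\rangle+s\sum_ja_j-\sum_j\Psi_j$. The last two terms are $O(L\sqrt{\ell K/N})$ and $O(KL^3)$, both negligible compared with $\nu_nK^{1-\alpha}=\sqrt\ell\,(K/N)^{1-\alpha}$. So \eqref{deg} and \eqref{scal} give
\begin{equation}\label{Vb}
\frac{\sum_jy_j}{\nu_nK^{1-\alpha}}\longrightarrow V_b(z):=\lambda_c\int_1^\infty x^{-\alpha}\hat y(x)\,dx\le Cz .
\end{equation}
By \eqref{nl} and the lower bound on $\mu$, we have $\hat y(x)>0$ for large $x$, so $V_b(z)>0$. Both limit functions are concave, because $y$ is concave in $s$.
\medskip

We return to the graph. Realise $T_\C$ as the minimum over $j\in\C$ of independent exponential clocks with rates $a_j$. As $1-e^{-x}$ is a contraction on $[0,\infty)$, the embedding of $\C_K(j)$ in $\mathscr T_j$ and \eqref{loss} give
$$0\le y_j-\mathbb P(T_{\C_K(j)}\le s)\le Cz\,(\Gr v)_j .$$
Hence $\E Z_n(s)=\langle a,y\rangle-s/q+O(1)$ and $\E V_n(s)=\sum_jy_j+O(\nu_nK^{-\kappa})$. By \eqref{var} and Proposition~\ref{P1},
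\begin{equation}\label{v2}
\operatorname{Var}Z_n(s)\le s\,\E\sum a(\C)^3=O(1),\qquad\operatorname{Var}V_n(s)\le C\nu_n^2K^{-2\kappa}+\E V_n(s).
\end{equation}
This proves convergence for fixed $z$. By Doob's inequality, $Z_n-\bar Z_n=O_{\mathbb P}(1)$ uniformly on $[0,s]$. The function $\bar Z_n$ is concave with initial slope $Y_K-1/q=O_{\mathbb P}(1)$, and $V_n$ is increasing. So the convergence is locally uniform.

Finally let $z$ be a large integer. At most $z^2K=s^2$ blocks have $\min\C<z^2K$, and each satisfies $a(\C)^2e^{-sa(\C)}\le s^{-2}$. The other blocks belong to $\B_{z^2K}$. Given the blocks, $Z_n(2s)-Z_n(s)$ thus has variance $O_{\mathbb P}(1)$ and mean at most
$$s\Big(\sum_\C a(\C)^2e^{-sa(\C)}-1/q\Big)\le s\big(1+Y_{z^2K}-1/q\big).$$
Proposition~\ref{P1} gives $\Phi_b(2z)-\Phi_b(z)\le z(1-c_\infty(b+2\log z)-c'_\infty)$, which is negative for large $z$. By concavity, $\Phi_b(z)\to-\infty$.\qed

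\subsection{Proof of Proposition~\ref{P4}}

We keep the notation of the previous section. The vertices $j\ge K$ have an edge to a vertex below $K$ independently, with probabilities $1-e^{-\beta_j}$, where $\beta_j=\sum_{i<K}r_{ij}$. As $z^\alpha g(z)$ is increasing, we have, for $B\ge2$ and with constants that do not depend on $b$,
$$\beta_j\le C_1Kr_{Kj},\qquad\sum_{K\le i\le BK}r'_{ij}\ge c_1B^{1-\alpha}Kr_{Kj}.$$
Fix $B\ge2$ with $\varepsilon c_1B^{1-\alpha}\ge8C_1$. For $1\le x\le B$ and $x'\ge1$ we have $W(x,x')\ge c(B)\,x'^{-\alpha}$. By \eqref{wave} and \eqref{Vb} we can therefore choose $B(\varepsilon)$ so that $V_b(z)\ge B(\varepsilon)$ implies $\hat y\ge\frac23$ on $[1,B]$. Then $y_i\ge\frac12$ for $K\le i\le BK$ and large $n$, and hence $\beta\le\frac\varepsilon2R(y^2)$.

Let $\bar y=1-(1-y)^{1+\varepsilon}$. By Taylor's theorem, $\bar y\le(1+\varepsilon)y-\frac\varepsilon2y^2$. So $s'a+\beta+R\bar y\le(1+\varepsilon)\eta$, which means that
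$$1-\exp(-s'a-\beta-R\bar y)\le\bar y .$$
Mark each particle at $k$ independently with probability $1-e^{-s'a_k-\beta_k}$. By induction on the generations, $\bar y_j$ bounds the probability that $\mathscr T_j$ contains a marked particle. It therefore bounds the probability that $\C_K(j)$ is attached or has $T_{\C_K(j)}\le s'$. Hence
$$\E Z_n^+(s')\le(1+\varepsilon)\big(\langle a,y\rangle-s/q\big),\qquad\E V_n^+(s')\le(1+\varepsilon)\sum_jy_j .$$
By \eqref{var} and Proposition~\ref{P1}, $\operatorname{Var}Z_n^+(s')\le\E\sum a(\C)^2\big(s'a(\C)+\beta(\C)\big)=O(1)$. The variance of $V_n^+(s')$ is bounded as in \eqref{v2}. Chebyshev's inequality finishes the proof.\qed

\end{document}
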